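# Direct Effects under Unknown Interference: The Role of Assignment Entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparisons of treated and untreated units identify an average direct effect under interference when treatments are assigned independently. Independence fails under quotas, market clearing, common shocks and peer effects in take-up. We determine exactly which assignment mechanisms can take its place. Each outcome may depend on all $N$ treatments through an unobserved network, provided that the net spillover a unit receives is bounded by a number $s$. The mechanism may be arbitrarily dependent and confounded.

With finitely many covariate strata and overlap, the stratified difference in means is uniformly consistent for the realized direct effect if and only if the mechanism's entropy deficit per unit, $h$, tends to zero. Otherwise no estimator is uniformly consistent, even one that knows the mechanism up to the labels of the units. The minimax error is of order $\min\{1,\sqrt{(1+s)(h+1/N)}\}$. A companion theorem characterizes when the population identification formula is asymptotically unbiased and gives its exact breakdown frontier at balanced propensities. We also obtain finite-sample confidence intervals that need no network data.

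## 1. Introduction

Evaluations of training programs, health interventions and subsidies usually compare treated and untreated units with similar covariates. The units often affect one another through links the researcher does not observe. Owusu and Avila Márquez (2026; hereafter OA) show that the usual formula still identifies an average direct effect (ADE) under *generalized conditional assignment independence* (CAI). This condition requires comparable units to be treated independently and with equal probability. OA bound the bias when it fails, and conclude that quotas, capacity constraints, common shocks and peer effects in take-up threaten a causal interpretation.

Most real programs have at least one of these features. It therefore matters which departures from independence do harm, whether a better estimator could undo the harm, and how to conduct inference from one realization of an unknown mechanism.

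This paper shows that one quantity answers all three questions. Let $h$ be the entropy per unit that the assignment vector would gain if the labels of comparable units were shuffled. For interference with bounded net spillovers, we prove that

$$
h\to0\iff\text{the difference in means is uniformly consistent}\iff\text{some estimator is.}
$$

For each individual mechanism with unknown labels, the difference in means is minimax up to a constant.

The practical implication is that dependence running through a few aggregate quantities is harmless, however strong it is. Quotas, common shocks and market-clearing cutoffs have $h=O(\log N/N)$. Peer effects on well-connected networks have $h\to0$ under any equilibrium selection. Dependence within many small unobserved groups keeps $h$ away from zero, and no estimator repairs it.

The population formula obeys a parallel law, with a larger deficit $h^\circ$ that vanishes exactly under generalized CAI. At propensity one half, its bias $\mathcal B$ satisfies the attainable inequality

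$$
\Psi(\mathcal B)\le(1+s)\,h^\circ,\qquad \Psi(b):=\tfrac{1+b}{2}\log(1+b)+\tfrac{1-b}{2}\log(1-b).
$$

Both deficits register unmeasured confounding as well as dependence. For selection on observables, the results thus supply the joint sensitivity analysis that OA leave open.

**Relation to the literature.** The closest work is OA, which builds on the bias decompositions of Forastiere, Airoldi and Mealli (2021) and Leung (2025). Their general bound uses a total-variation distance that equals one even under complete randomization. Their refinements need anonymous interference, or ordered or exchangeable assignment laws. Their confidence intervals presume a valid standard error.

Sävje, Aronow and Hudgens (2021) and Sävje (2024) give sufficient conditions for consistency under unknown interference, which restrict the design and the interference jointly. Limit theorems are available under Bernoulli assignment (Li and Wager, 2022; Park and Wager, 2026), an Ising model of take-up (Cattaneo, He and Yu, 2025), and designed markets (Munro, 2025). Kandiros, Harshaw and Sävje (2026) study minimax risk when the network is known and the design is chosen. To our knowledge, no earlier result characterizes the observational mechanisms under which direct effects can be learned.

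Several ideas come from elsewhere. Controlling selection bias by relative entropy follows Russo and Zou (2020). Banerjee et al. (2020) show, without interference, that choosing among randomizations has a logarithmic cost. Meir and Wigderson (2019) prove that a typical bit of a high-entropy string cannot be predicted from a few other bits. Smal and Talebanfard (2018) obtain the optimal trade-off for decision trees, and our parity example is standard in that literature. Those arguments need each prediction to rest on few coordinates, whereas our outcomes may depend on all of them. We instead integrate entropy dissipation along a Markov semigroup, a device taken from Otto and Villani (2000).

Section 2 gives an example. Section 3 treats identification, Section 4 treats estimation, and Section 5 concludes. All proofs are in the Supplementary Material.

## 2. An Illustrative Example: Filling Training Places

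Consider three ways in which comparable job seekers might enter a training program, each with probability one half.

- **Quota.** Exactly $N/2$ places are filled by lottery.
- **Regional shock.** The take-up rate is $1/4$ or $3/4$ with equal probability. Given the rate, decisions are independent.
- **Hidden pairs.** Job seekers form unobserved pairs. Decisions have correlation $1/2$ within a pair and are independent across pairs.

All three violate CAI. Table 1 gives the large-$N$ values of OA's total-variation parameter $\delta$ and of the deficits defined below. Its last two columns refer to the worst case over interference with bounded net spillovers.

**Table 1. Three departures from independence**

| Mechanism | $\delta$ | $h^\circ$ | $h$ | Formula's bias vanishes | Estimator consistent |
|---|---|---|---|---|---|
| Quota | 1 | 0 | 0 | yes | yes |
| Regional shock | 1/2 | 0.131 | 0 | no | yes |
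| Hidden pairs | 1/2 | 0.065 | 0.065 | no | no |

Total variation is largest for the most benign mechanism and does not separate the other two.

The table also shows that a formula and its sample analog can behave differently. Under the regional shock, let each outcome equal the treated share of the others, so that direct effects are zero. The population contrast is $1/4$, because it pools good and bad states of the region. The researcher sees only one state, in which the difference in means is $-1/(N-1)$. Under hidden pairs, let each outcome equal the partner's treatment. Direct effects are again zero, but now the formula and the estimator both approach $1/2$.

## 3. The Framework and the Identification Bias

Units $i=1,\dots,N$ belong to covariate strata $W_i\in\{1,\dots,J\}$ of sizes $n_w\ge2$. We hold fixed the latent variables that determine mean outcomes, such as types, links and common outcome shocks. The *mechanism* $\mu$ is the law of the assignment vector $\mathbf D\in\{0,1\}^N$ given those variables. Unmeasured confounding is therefore a property of $\mu$.

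**Assumption 1 (Outcomes).** Given $\mathbf D=\mathbf d$, the outcomes $Y_i\in[0,1]$ are independent with means $y_i(d_i,\mathbf d_{-i})$.

Fixed potential outcomes are a special case. The *realized direct effect* and the ADE are

$$
\tau(\mathbf D):=\frac1N\sum_i\{y_i(1,\mathbf D_{-i})-y_i(0,\mathbf D_{-i})\},\qquad \mathrm{ADE}:=\mathbb E\,\tau(\mathbf D).
$$

Write $\mathbf d^{(j)}$ for $\mathbf d$ with coordinate $j$ switched. A *cell* is the set of units with a given stratum and treatment.

**Definition 1 (Stability).** A function $f$ on $\{0,1\}^N$ is *$s$-stable* if, for every $\mathbf d$ and all weights $\lambda(w,z)\in[0,1]$,

$$
\Big|\sum_j\lambda(W_j,d_j)\{f(\mathbf d^{(j)})-f(\mathbf d)\}\Big|\le s.
$$

**Assumption 2 (Bounded net spillovers).** Each map $\mathbf d\mapsto y_i(z,\mathbf d_{-i})$, $z\in\{0,1\}$, is $s$-stable.

To interpret the assumption, switch the treatments of a small random fraction, at most $t$, of each cell. To first order, the spillover on any unit is then at most $st$. The assumption holds whenever $\sum_j|f(\mathbf d^{(j)})-f(\mathbf d)|\le s$. It therefore covers arbitrary responses to $s$ unknown neighbors, and $s$-Lipschitz responses to weighted treated shares on any network. It also covers responses obeying OA's bounded-influence or anonymous-interference conditions, with $s$ equal to their constant.

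Spillovers may have either sign, and one unit may strongly affect everyone. Every response is $(N-1)$-stable, so $s$ indexes the whole range from no interference to arbitrary interference.

Let $p_w:=n_w^{-1}\sum_{W_i=w}\Pr(D_i=1)$ be the pooled propensity, and write $p_i:=p_{W_i}$. The selection-on-observables formula and its bias are

$$
\Phi:=\frac1N\sum_i\mathbb E\Big[\frac{D_iY_i}{p_i}-\frac{(1-D_i)Y_i}{1-p_i}\Big],\qquad \mathcal B:=\Phi-\mathrm{ADE}.
$$

A *relabeling* permutes units within strata. A law is *exchangeable* if it is invariant under relabelings. We write $H$ for entropy, $H_b$ for binary entropy and $\mathrm{KL}$ for relative entropy, all with natural logarithms.

**Definition 2 (Entropy deficits).** Let $\pi_p$ be independent assignment with probabilities $p_i$. Let $\bar\mu$ be the law of $\mathbf D$ after a uniformly random relabeling. The *gross* and *net entropy deficits* are

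$$
h^\circ:=\frac{\mathrm{KL}(\mu\|\pi_p)}N=\frac{\sum_iH_b(p_i)-H(\mu)}N,\qquad
h:=\frac{\mathrm{KL}(\mu\|\bar\mu)}N=\frac{H(\bar\mu)-H(\mu)}N.
$$

Generalized CAI is the statement $h^\circ=0$. The gross deficit is the sum of a hidden-bias term and a dependence term:

$$
Nh^\circ=\sum_i\{H_b(p_i)-H(D_i)\}+\Big\{\sum_iH(D_i)-H(\mathbf D)\Big\}.
$$

For every exchangeable $\nu$, the function $\log(\bar\mu/\nu)$ is invariant under relabelings, so

$$
\mathrm{KL}(\mu\|\nu)=Nh+\mathrm{KL}(\bar\mu\|\nu).\tag{1}
$$

In particular $h\le h^\circ$. The net deficit disregards how many units are treated in each stratum and measures only which units they are.

**Theorem 1 (Bias of the identification formula).** *Suppose Assumptions 1 and 2 hold and $p_w(1-p_w)\ge v>0$ for all $w$.*

*(i) For every mechanism, $\mathcal B^2\le(1+2s)h^\circ/(8v^2)$.*

*(ii) (Exact frontier.) If every $p_w=1/2$, then $\Psi(\mathcal B)\le(1+s)h^\circ$. If $s\ge1$ is an integer and $s+1$ divides $N$, then every $b\in[-1,1]$ is the bias of a model that attains equality. In that model all direct effects vanish, each unit is treated with probability $1/2$, and each outcome depends on $s$ other treatments.*

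*(iii) (Necessity.) Fix $J$, $v$ and $s>0$. Along any sequence of mechanisms with $N\to\infty$, the supremum of $|\mathcal B|$ over outcome models tends to zero if and only if $h^\circ\to0$.*

By part (ii), a positive contrast $\Phi$ implies a positive ADE whenever $(1+s)h^\circ<\Psi(\Phi)$. At equality the entire contrast can be spurious. The extremal model has bounded influence in OA's sense, so the frontier is also exact in their smaller class. The theorem uses only the means in Assumption 1, and not the independence of outcomes.

## 4. Estimation under Dependent Assignment

Let $\hat p_w$ be the treated share of stratum $w$, and write $\hat p_i:=\hat p_{W_i}$. The stratified difference in means is

$$
\hat\tau:=\frac1N\sum_i\Big\{\frac{D_iY_i}{\hat p_i}-\frac{(1-D_i)Y_i}{1-\hat p_i}\Big\}.
$$

**Assumption 3 (Realized overlap).** Almost surely, $\hat p_w(1-\hat p_w)\ge v>0$ for all $w$.

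This condition is observable. If it holds only with probability $\rho$, one can condition on it, which multiplies $h$ by at most $1/\rho$.

The target is $\tau(\mathbf D)$. Its expectation cannot in general be learned from one realization, since one unit's treatment may switch everyone's direct effect (Choi, 2021). Any bound on $\mathbb E|\hat\tau-\tau(\mathbf D)|$ does, however, bound the bias of $\hat\tau$ for the ADE.

**Theorem 2 (Finite-sample error).** *Suppose Assumptions 1–3 hold.*

*(i) For every mechanism,*

$$
\mathbb E\{\hat\tau-\tau(\mathbf D)\}^2\le\frac{9(1+s)}{v^2}\min\Big\{J\Big(h+\frac1N\Big),\ h+\frac JN\log\Big(1+\frac NJ\Big)\Big\}.
$$

*(ii) Let $\sigma^2:=J(1+s)/(v^2N)$ and $\alpha\in(0,1)$. If $\mu\le M\nu$ pointwise for some exchangeable law $\nu$, then with probability at least $1-\alpha$,*

$$
|\hat\tau-\tau(\mathbf D)|\le\sigma\sqrt{2\log(2M/\alpha)}+\sigma^2/8.
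$$

For fixed $s$ and $v$, consistency thus follows from $h\to0$ and $J=o(N)$.

For the converse, let $R(\mu,s)$ be the supremum of $\mathbb E|\hat\tau-\tau(\mathbf D)|$ over outcome models satisfying Assumptions 1 and 2. Define

$$
R^*(\mu,s):=\inf_T\ \sup\ \mathbb E|T(\mathbf D,\mathbf Y)-\tau(\mathbf D)|,
$$

where the supremum runs over the same outcome models and over all relabelings of $\mu$. The estimator $T$ may use everything about the mechanism except which unit occupies which position. In the hidden-pairs example, it knows the correlation but not who is paired with whom.

**Theorem 3 (Characterization and optimality).** *Suppose Assumption 3 holds.*

*(i) For every mechanism and every $s\ge0$,*

$$
R^*(\mu,s)\le R(\mu,s)\le288\,J\,v^{-1/2}R^*(\mu,s).
$$

*(ii) Fix $J$, $v$ and $s>0$. Along any sequence of mechanisms with $N\to\infty$,*

$$
h\to0\iff R(\mu,s)\to0\iff R^*(\mu,s)\to0.
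$$

*(iii) Let $\nu$ be any exchangeable law satisfying Assumption 3. For all $s\ge0$ and $\bar h\ge0$,*

$$
\sup\{R^*(\mu,s):\bar\mu=\nu,\ h\le\bar h\}\asymp\min\Big\{1,\sqrt{(1+s)(\bar h+1/N)}\Big\},
$$

*with constants depending only on $J$ and $v$.*

### 4.1 Mechanisms with a Vanishing Deficit

The net deficit can often be bounded from a description of how treatment is allocated.

**Proposition 1.** *(i) Suppose $\mathbf D$ is selected, by any rule, from a random set $\mathcal A\subseteq\{0,1\}^N$ whose law is invariant under relabelings. Then $h\le N^{-1}\mathbb E\log|\mathcal A|$. If $|\mathcal A|\le M$, then $\mu\le M\nu$ for an exchangeable $\nu$.*

*(ii) Let $J=1$, and let $\mathbf D$ be any solution of*

$$
D_i=\mathbf 1\Big\{U_i\le F\Big(\sum_jA_{ij}D_j\Big)\Big\},\qquad i=1,\dots,N.
$$

*Here the $U_i$ are independent and uniform, $F:[0,1]\to[0,1]$ is $\ell$-Lipschitz, and $A$ is row-stochastic with $\|A-N^{-1}\mathbf{11}^\top\|_{\rm op}\le\zeta$. Then*

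$$
h\le H_b\big(\min\{\tfrac12,\ 3(\ell\zeta)^{2/3}+3N^{-1/2}\}\big)+N^{-1}\log(N+1).
$$

The selection rule may depend on the response functions $y_i$. Lotteries with quotas, and shocks common to a stratum, have $M=1$. An administrator who picks a favorite among $M$ lotteries has $h\le(\log M)/N$.

For market clearing, suppose $D_i=\mathbf 1\{U_i^\top\beta\ge c\}$ for i.i.d. scores $U_i\in\mathbb R^m$, where $(\beta,c)$ is determined in any way from the whole population. Half-spaces have VC dimension $m+1$, so Sauer's lemma gives $M\le(N+1)^{m+1}$.

Part (ii) gives $h\to0$ whenever $\ell\zeta\to0$. The peer effects may be strong enough to create multiple equilibria.

### 4.2 Interpretation and Reporting

**Interpretation.** Neither $s$ nor $h$ is estimated. They are sensitivity parameters, and $h$ has a simple benchmark. Pairing the whole population with correlation $b$ at propensity one half gives $h\to\Psi(b)/2\approx b^2/4$.

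**Reporting.** A study can report $\hat\tau$ with the interval of Theorem 2(ii) over a grid of $(s,M)$, using Proposition 1 to argue for plausible values. Alternatively, Theorem 2(i) and Markov's inequality give intervals indexed by $(s,h)$. Neither requires a standard error or a choice of clusters.

**Scope.** The constants in Theorem 2 are conservative, and the exact frontier is established only at propensity one half. Necessity is proved for fixed $J$ and for the full stable class. Narrower interference models may tolerate more mechanisms. The theorems apply to the reduced form and first stage of an instrumental-variables design when the assumptions hold with instruments in place of treatments. They do not cover regression discontinuity or identification from parallel trends alone.

## 5. Conclusion

With unobserved links and bounded net spillovers, direct effects can be learned exactly when the assignment has, up to $o(N)$, the entropy of a within-stratum lottery with the same treated counts. The ordinary difference in means then learns them, and no estimator improves on it by more than a constant factor. Quotas, market clearing and common shocks are compatible with this condition. Unobserved structure in who is treated violates it once that structure removes a nonvanishing amount of entropy per unit.

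---

# Supplementary Material

## S1. Proofs of Main Results

**Notation.** For a stratum-constant vector $p$ with $q:=1-p$, define

$$
a_i:=q_iy_i(1,\mathbf d_{-i})+p_iy_i(0,\mathbf d_{-i})-\tfrac12,\qquad
e_p(\mathbf d):=\frac1N\sum_i\frac{d_i-p_i}{p_iq_i}\,a_i.
$$

Each $a_i$ is $s$-stable, does not depend on $d_i$, and satisfies $|a_i|\le1/2$. Direct algebra gives

$$
\mathcal B=\mathbb E\,e_p(\mathbf D)\ \text{ at the pooled propensities},\qquad
\hat\tau-\tau(\mathbf D)=e_{\hat p}(\mathbf D)+\varepsilon,\tag{S1}
$$

where $\varepsilon:=\hat\tau-\mathbb E[\hat\tau\mid\mathbf D]$. The constant $1/2$ drops out because $\mathbb E(D_i-p_i)$ and $D_i-\hat p_i$ each sum to zero within strata.

Say that $X$ has *variance proxy* $V$ if $\log\mathbb Ee^{tX}\le t^2V/2$ for all real $t$. By Hölder's inequality, square roots of proxies are subadditive under any dependence. If $X$ has proxy $V$ under $\nu$, then $\mathbb E_\nu e^{X^2/(4V)}\le\sqrt2$. The variational formula $\log\mathbb E_\nu e^f=\sup_\mu\{\mathbb E_\mu f-\mathrm{KL}(\mu\|\nu)\}$ then gives

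$$
\mathbb E_\mu X^2\le4V\{\mathrm{KL}(\mu\|\nu)+\tfrac12\}.\tag{S2}
$$

Under Assumption 3, the squared weights of the $Y_i$ in $\hat\tau$ sum to at most $1/(vN)$. By Hoeffding's lemma, $\varepsilon$ has proxy $1/(4vN)\le1/(16v^2N)$ given $\mathbf D$.

### Auxiliary lemmas

**Lemma S1 (A Hoeffding inequality for conditionally centered terms).** *Let $\pi$ be a positive law on a finite set. Let $E_l$ be the conditional expectation operators under $\pi$ for finitely many partitions of that set. Suppose $\mathcal L:=\sum_l(E_l-I)$ generates an irreducible Markov chain and commutes with every $E_l$. Suppose that, on each block of the $l$th partition, the range (maximum minus minimum) of $g_l$ is at most $b_l$ and the range of $\mathcal Lg_l$ is at most $\kappa b_l$. Put*

$$
Z:=\sum_l(g_l-E_lg_l),\qquad V:=\frac\kappa4\sum_lb_l^2.
$$

*Then $(\mathbb E_\mu Z)^2\le2V\,\mathrm{KL}(\mu\|\pi)$ for every law $\mu$, and $Z$ has variance proxy $V$ under $\pi$.*

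*Proof.* Let $\mu_t:=\mu e^{t\mathcal L}$, which is positive for $t>0$ and tends to $\pi$. Put

$$
u(t):=\mathbb E_{\mu_t}Z,\qquad \mathcal K(t):=\mathrm{KL}(\mu_t\|\pi),\qquad \delta_l(t):=d_{\rm TV}(\mu_t,\mu_tE_l).
$$

Both $u$ and $\mathcal K$ are continuous on $[0,\infty)$ and vanish at infinity.

The laws $\mu_t$ and $\mu_tE_l$ give the same mass to each block. Hence $|\mathbb E_{\mu_t}(g-E_lg)|\le b\,\delta_l$ whenever $g$ has range at most $b$ on every block. Commutation gives $u'=\sum_l\mathbb E_{\mu_t}(I-E_l)\mathcal Lg_l$. Therefore

$$
|u|\le\sum_lb_l\delta_l,\qquad |u'|\le\kappa\sum_lb_l\delta_l.\tag{S3}
$$

Next, $-\mathcal K'=\sum_l\sum_x(\mu_t-\mu_tE_l)(x)\log\{\mu_t(x)/\pi(x)\}$. The ratio $\mu_tE_l/\pi$ is constant on blocks, so in the $l$th term we may replace $\pi$ by $\mu_tE_l$. With Pinsker's inequality, this gives

$$
-\mathcal K'=\sum_l\{\mathrm{KL}(\mu_t\|\mu_tE_l)+\mathrm{KL}(\mu_tE_l\|\mu_t)\}\ge4\sum_l\delta_l^2.\tag{S4}
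$$

By (S3), Cauchy–Schwarz and (S4), $|uu'|\le-V\mathcal K'$. Integrating over $(0,\infty)$ yields $u(0)^2/2\le V\mathcal K(0)$, the first claim. The variational formula then gives

$$
\log\mathbb E_\pi e^{tZ}\le\sup_{x\ge0}\{|t|\sqrt{2Vx}-x\}=t^2V/2.\qquad\square
$$

**Lemma S2 (Independent assignment).** *Let $p$ be stratum-constant with $p_iq_i\ge v$, and put $V:=(1+2s)/(16v^2N)$. Then $e_p$ has proxy $V$ under $\pi_p$, and $(\mathbb E_\mu e_p)^2\le2V\,\mathrm{KL}(\mu\|\pi_p)$ for every $\mu$.*

*Proof.* Let $E_i$ average over coordinate $i$ under $\pi_p$. These operators commute. Take $g_i:=(d_i-p_i)a_i/(p_iq_i)$, so that $E_ig_i=0$ and $Z=Ne_p$. Then

$$
\mathcal Lg_i=\frac{d_i-p_i}{p_iq_i}(\mathcal La_i-a_i).
$$

Now $(E_j-I)a_i=\lambda_j\{a_i(\mathbf d^{(j)})-a_i(\mathbf d)\}$, where $\lambda_j=p_j$ if $d_j=0$ and $\lambda_j=q_j$ otherwise. Stability gives $|\mathcal La_i|\le s\bar p$, with $\bar p:=\max_j\max(p_j,q_j)$. Lemma S1 therefore applies with $b_i=1/(2v)$ and $\kappa=1+2s\bar p\le1+2s$. $\square$

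**Lemma S3 (Complete randomization).** *Fix a stratum of size $n$ and all assignments outside it. Treat a uniformly random set of $k$ of its units, where $0<k<n$. Then*

$$
\sum_{i\text{ in the stratum}}(d_i-k/n)\,a_i=X+r,
$$

*where $|r|\le s/2$ and $X$ has proxy $n(1+3s)/4$.*

*Proof.* For each pair $i<j$ in the stratum, let $T_{ij}$ swap the two assignments, and let $E_{ij}:=(I+T_{ij})/2$. The operator $\mathcal L=\frac12\sum_{i<j}(T_{ij}-I)$ is irreducible. It commutes with every swap, because conjugation permutes the set of transpositions.

Put $g_{ij}:=(d_i-d_j)(a_i-a_j)\in[-1,1]$. The sum in the lemma equals $n^{-1}\sum_{i<j}g_{ij}$. Define

$$
X:=\frac1n\sum_{i<j}(I-E_{ij})g_{ij},\qquad r:=\frac1n\sum_{i<j}E_{ij}g_{ij}.
$$

Let $\mathcal T$ and $\mathcal C$ be the treated and untreated units of the stratum. Since $a_i$ does not depend on $d_i$,

$$
r=\frac1{2n}\sum_{i\in\mathcal T}\sum_{j\in\mathcal C}\Big[\{a_i(\mathbf d)-a_i(\mathbf d^{(j)})\}-\{a_j(\mathbf d)-a_j(\mathbf d^{(i)})\}\Big].
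$$

Stability gives $|r|\le\{ks+(n-k)s\}/(2n)=s/2$.

For any $s$-stable $a$, splitting each swap into two switches gives

$$
2\mathcal La(\mathbf d)=\sum_{l\in\mathcal T}\ \sum_{m\in\mathcal C\cup\{l\}}\{a(\mathbf d^{(l)(m)})-a(\mathbf d^{(l)})\}+(n-k+1)\sum_{l\in\mathcal T}\{a(\mathbf d^{(l)})-a(\mathbf d)\}.
$$

The set $\mathcal C\cup\{l\}$ is a cell of $\mathbf d^{(l)}$. Hence $|2\mathcal La|\le ks+(n-k+1)s=(n+1)s$.

Write $z:=d_i-d_j$ and $c:=a_i-a_j$. Summing over all swaps $T$,

$$
\mathcal Lg_{ij}=z\,\mathcal Lc+\tfrac12\sum_T(Tz-z)\,Tc.
$$

Only points with $d_i\ne d_j$ lie in two-point blocks of $E_{ij}$. At such a point, one swap changes $z$ by 2, exactly $n-2$ swaps change it by 1, and the rest leave it fixed. Since $|c|\le1$ and $n\ge2$,

$$
|\mathcal Lg_{ij}|\le(n+1)s+n/2\le n(1+3s)/2.
$$

Lemma S1, with $b_{ij}=2$ and $\kappa=n(1+3s)/2$, shows that $nX$ has proxy $n^3(1+3s)/4$. $\square$

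**Lemma S4 (An entropy deficit yields stable predictors).** *Let $(c_i(\mathbf d),h^*)$ be either $(p_i,h^\circ)$ or $(\hat p_i(\mathbf d),h)$. Suppose $J/N\le\eta\le1/12$ and*

$$
h^*\ge2H_b(6\eta)+J\log(N+1)/N.
$$

*Then there are $(6J/\eta)$-stable functions $f_i(\mathbf d_{-i})\in[-1,1]$ such that*

$$
\frac1N\sum_i\mathbb E\big[\{D_i-c_i(\mathbf D)\}f_i(\mathbf D_{-i})\big]\ge\eta.
$$

*Proof.* We predict each assignment from a noisy copy of the others. Randomizing the noise level makes the predictor stable.

*Step 1: the noisy copy.* Independently across strata, of one another and of $\mathbf D$, draw $\xi_{w,0}$ uniformly from $[0,\eta]$ and $\xi_{w,1}$ uniformly from $[1-\eta,1]$. Given $(\mathbf D,\xi)$, let the $X_j$ be independent Bernoulli$(\xi_{W_j,D_j})$ variables. Then $\Pr(X_j\ne D_j)\le\eta$. Put $r_i:=\Pr(X_i=1\mid\mathbf X_{-i})$. The chain rule and subadditivity of entropy give

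$$
\sum_i\mathbb EH_b(r_i)=\sum_iH(X_i\mid\mathbf X_{-i})\le H(\mathbf X)\le H(\mathbf D)+NH_b(\eta).
$$

*Step 2: predictability.* In both cases,

$$
H(\mathbf D)\le\sum_i\mathbb EH_b(c_i(\mathbf D))+J\log(N+1)-Nh^*.
$$

In the first case this follows from Definition 2. In the second, $H(\bar\mu)$ is the entropy of the treated counts, which is at most $J\log(N+1)$, plus $\mathbb E\sum_w\log\binom{n_w}{n_w\hat p_w}\le\mathbb E\sum_wn_wH_b(\hat p_w)$.

Combining this with Step 1 gives

$$
\frac1N\sum_i\mathbb E\{H_b(c_i(\mathbf D))-H_b(r_i)\}\ge H_b(6\eta).
$$

Let $\rho:=N^{-1}\sum_i\mathbb E|r_i-c_i(\mathbf D)|$. The inequality $|H_b(x)-H_b(x')|\le H_b(|x-x'|)$ and concavity imply $H_b(\rho)\ge H_b(6\eta)$. Thus $\rho\ge6\eta$.

*Step 3: the predictor.* Let $\tilde c_i$ be $c_i$ evaluated at $\mathbf X$ with its $i$th coordinate set to zero. Then

$$
\frac1N\sum_i\mathbb E|\tilde c_i-c_i(\mathbf D)|\le\eta+J/N\le2\eta.
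$$

Define $g_i(\mathbf X_{-i}):=\operatorname{sign}(r_i-\tilde c_i)$. Let $f_i(\mathbf d)$ be the mean of $g_i$ when the copy is generated from $\mathbf d$. It does not depend on $d_i$. Since $\mathbb E(X_i-\tilde c_i)g_i=\mathbb E|r_i-\tilde c_i|$,

$$
\mathbb E\{D_i-c_i(\mathbf D)\}f_i=\mathbb E\{D_i-c_i(\mathbf D)\}g_i\ge\mathbb E|r_i-c_i(\mathbf D)|-\eta-2\,\mathbb E|\tilde c_i-c_i(\mathbf D)|.
$$

The average over $i$ is at least $6\eta-\eta-4\eta=\eta$.

*Step 4: stability.* Write $f_i(\mathbf d)=\mathbb E_\xi G(\xi,\mathbf d)$, where $G$ is the multilinear extension of $g_i$ evaluated at $(\xi_{W_j,d_j})_j$. Then $|G|\le1$. By multilinearity, for each cell $(w,z)$,

$$
\sum_{j:\,W_j=w,\ d_j=z}\{G(\xi,\mathbf d^{(j)})-G(\xi,\mathbf d)\}=(\xi_{w,1-z}-\xi_{w,z})\frac{\partial G(\xi,\mathbf d)}{\partial\xi_{w,z}}.
$$

Average over $\xi_{w,z}$, which is uniform on an interval of length $\eta$, and integrate by parts. The result is at most $(2+\eta)/\eta\le3/\eta$ in absolute value. There are $2J$ cells, so $f_i$ is $(6J/\eta)$-stable. $\square$

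### Proof of Theorem 1

*(i)* Combine (S1) with Lemma S2.

*(ii)* Use the construction of Lemma S2 with $v=1/4$, so that $b_i=2$ and $\kappa=1+s$. Let $m_i$ be the conditional mean of $2d_i-1$ given $\mathbf d_{-i}$ under $\mu_t$. Put $\theta:=N^{-1}\sum_i\mathbb E_{\mu_t}|m_i|$ and $\bar u:=u/N$. Since $\delta_i=\mathbb E_{\mu_t}|m_i|/2$, (S3) reads

$$
|\bar u|\le\theta,\qquad|\bar u'|\le(1+s)\theta.
$$

The equality in (S4), and convexity of $x\operatorname{artanh}x$, give

$$
-\mathcal K'/N=\frac1N\sum_i\mathbb E_{\mu_t}[m_i\operatorname{artanh}m_i]\ge\theta\operatorname{artanh}\theta.
$$

Because $\Psi'=\operatorname{artanh}$, it follows that $|\frac{d}{dt}\Psi(\bar u)|\le-(1+s)\mathcal K'/N$. Integrating, and using $\bar u(0)=\mathcal B$, gives $\Psi(\mathcal B)\le(1+s)h^\circ$.

For equality, partition the units into blocks $B$ of size $s+1$. Write $\chi_S:=\prod_{j\in S}(2d_j-1)$, and set

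$$
\mu(\mathbf d):=2^{-N}\prod_B(1+b\chi_B),\qquad y_i(z,\mathbf d_{-i}):=\tfrac12(1+\chi_{B\setminus\{i\}})\quad(i\in B).
$$

Each unit is treated with probability $1/2$, and direct effects vanish. Each response depends on $s$ coordinates and is therefore $s$-stable. By (S1), $\mathcal B=\mathbb E\chi_B=b$. Each block contributes $\Psi(b)$ to $\mathrm{KL}(\mu\|\pi_p)$, so $h^\circ=\Psi(b)/(s+1)$.

*(iii)* Sufficiency follows from (i). Suppose $h^\circ$ is bounded away from zero along a subsequence. Then Lemma S4 applies along it, for all large $N$, with a fixed $\eta$. Some stratum contributes at least $\eta/J$ to the average in that lemma. Let $\gamma:=\min\{1/2,\,s\eta/(6J)\}$ and set

$$
y_i(z,\cdot):=\tfrac12+\gamma f_i\ \text{ in that stratum},\qquad y_i(z,\cdot):=\tfrac12\ \text{ elsewhere}.\tag{S5}
$$

These responses lie in $[0,1]$ and are $s$-stable. Since $p_wq_w\le1/4$, (S1) gives $\mathcal B\ge4\gamma\eta/J$. $\square$

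### Proof of Theorem 2

Given the vector $K$ of treated counts, every exchangeable law reduces to the same law $\nu_K$, which is independent complete randomization in each stratum. Take $K$ satisfying Assumption 3. Apply Lemma S3 in each stratum, conditionally on the others, and add the results with weights $1/(N\hat p_w\hat q_w)\le1/(Nv)$. This gives $e_{\hat p}=X+r$ with

$$
|r|\le\frac{Js}{2vN}\le\frac{\sigma^2}8.
$$

Since $\sum_w\sqrt{n_w}\le\sqrt{JN}$, the variable $X$ has proxy $J(1+3s)/(4v^2N)$ under $\nu_K$. Adding the conditional proxy of $\varepsilon$ shows that $X+\varepsilon$ has proxy $\sigma^2$ under $\nu_K$, and hence under $\bar\mu$.

*(ii)* Put $t:=\sigma\sqrt{2\log(2M/\alpha)}$. The event that overlap holds and $|X+\varepsilon|>t$ has probability at most $\alpha/M$ under $\nu$. Its probability under $\mu$ is therefore at most $\alpha$.

*(i)* The law of $\mathbf Y$ given $\mathbf D$ is the same under $\mu$ and $\bar\mu$. By (S2), the root mean squared error is at most $2\sigma\sqrt{Nh+1/2}+\sigma^2/8$. If $\sigma\le1$, this is at most $3\sigma\sqrt{Nh+1}$. If $\sigma>1$, the latter bound follows from $|\hat\tau-\tau|\le2$. This proves the first bound.

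For the second, note that $K_w$ is a mode of Binomial$(n_w,\hat p_w)$, so $\nu_K\le\prod_w(n_w+1)\,\pi_{\hat p}$. Let $\Lambda:=J\log(1+N/J)$. Then $\Lambda\ge1$, and $\sum_w\log(n_w+1)\le\Lambda$ by concavity. With $\mu_K$ the law of $\mathbf D$ given $K$,

$$
\mathbb E\,\mathrm{KL}(\mu_K\|\pi_{\hat p})\le\mathbb E\,\mathrm{KL}(\mu_K\|\nu_K)+\Lambda=Nh+\Lambda.
$$

Applying Lemma S2 and (S2) given $K$ yields $\mathbb Ee_{\hat p}^2\le(1+s)(h+\Lambda/N)/v^2$. Since $\mathbb E[\varepsilon\mid\mathbf D]=0$ and $\mathbb E\varepsilon^2\le1/(16v^2N)$, the second bound follows. $\square$

### Proof of Theorem 3

*(i)* The worst-case risk of $\hat\tau$ is unchanged by relabeling $\mu$, so $R^*\le R$.

For the other inequality, take any estimator and average it over all relabelings of its arguments. By convexity, the worst-case risk of the resulting estimator $\bar T$ under $\mu$ is at most that of the original over all relabelings of $\mu$. With binary outcomes, both $\bar T$ and $\hat\tau$ depend only on the treated counts and the $2J$ cell totals of the outcomes. So does $F:=\bar T-\hat\tau$.

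Fix $s$-stable responses $y$, and let $e:=e_{\hat p}(\mathbf D)$ be computed from them. Put $\gamma:=1/(8J)$. Independently of $\mathbf D$, draw the $\theta_{w,z}$ independently and uniformly from $[0,1-\gamma]$. Consider two priors on binary-outcome models, with means

$$
\text{A: }\ \theta_{W_i,d_i}+\gamma y_i(d_i,\mathbf d_{-i}),\qquad\qquad\text{B: }\ \theta_{W_i,d_i}.
$$

Every such model satisfies Assumptions 1 and 2. By (S1), $\bar T-\tau$ equals $F+\gamma e+\varepsilon$ under A and $F+\varepsilon$ under B.

We compare the cell totals given $\mathbf D$, using Bayes' billiard argument. In a cell of $m$ units, write $Y_i=\mathbf 1\{U_i-\beta_i\le\theta\}$, with independent uniform $U_i$ and constants $\beta_i\in[0,\gamma]$. Each $U_i-\beta_i$ has density one on $[0,1-\gamma]$. Suppose $m_0$ of these points fall below that interval and $m_1$ fall inside it. The points inside and $\theta$ are then i.i.d., so the cell total is uniform on $\{m_0,\dots,m_0+m_1\}$. Its unconditional law is therefore within total variation

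$$
\mathbb E\,\frac{m-m_1}{m+1}\le\gamma
$$

of the uniform law on $\{0,\dots,m\}$. This holds under both priors, and cells are independent given $\mathbf D$. The two laws of the vector of totals are thus within $4J\gamma=1/2$. It follows that

$$
\mathbb E_{\rm A}\big[|F+\gamma e|\,\big|\,\mathbf D\big]+\mathbb E_{\rm B}\big[|F|\,\big|\,\mathbf D\big]\ge\gamma|e|/2.
$$

Since $\mathbb E|\varepsilon|\le1/(2\sqrt{vN})$, we obtain $2R^*\ge\mathbb E|e|/(16J)-1/\sqrt{vN}$. Taking the supremum over $y$ gives

$$
R\le32JR^*+17J/\sqrt{vN}.
$$

Finally, compare two binary models without interference. In one, all means are $1/2$. In the other, treated means are $1/2+\Delta$, where $\Delta:=1/(4\sqrt N)$. The relative entropy between the data laws is at most $4N\Delta^2=1/4$, so their total variation is below $1/2$. Hence $R^*\ge\Delta/4=1/(16\sqrt N)$. Substituting this, and using $\sqrt v\le1/2$, gives $R\le288Jv^{-1/2}R^*$.

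*(ii)* Theorem 2 shows that $h\to0$ implies $R\to0$. Part (i) shows that $R\to0$ if and only if $R^*\to0$. Now suppose $h$ is bounded away from zero along a subsequence. Use the second case of Lemma S4 to build the responses (S5), and take outcomes equal to their means. With $w$ the chosen stratum,

$$
R\ge\mathbb E|e_{\hat p}|\ge4\gamma\,\mathbb E\Big|\frac1N\sum_{W_i=w}(D_i-\hat p_w)f_i\Big|\ge4\gamma\eta/J.
$$

*(iii)* The upper bound follows from Theorem 2 and $R\le2$. By part (i), it suffices to prove the lower bound for $R$.

Work in the largest stratum, of size $n\ge N/J$. Put

$$
k:=\min\{\lfloor s\rfloor+1,\,n-1\},\qquad m:=\lfloor n/(k+1)\rfloor,
$$

so that $km\ge N/(4J)$. In that stratum choose disjoint blocks $B_1,\dots,B_m$ of size $k$, units $i_l\in B_l$, and distinct units $j_l$ outside all blocks. Let $Y_i=(1+\chi_{B_l\setminus\{i\}})/2$ for $i\in B_l$, and $Y_i=1/2$ otherwise. These responses are $s$-stable because $k-1\le s$. By (S1), the error is

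$$
e=\sum_l\chi_{B_l}\,\frac{\sum_{i\in B_l}|d_i-\hat p_w|}{2N\hat p_w\hat q_w},
$$

and each fraction is at least $k/(2N)$.

Call $l$ *active* if $D_{i_l}\ne D_{j_l}$. Under $\nu$, this has probability at least $2v$. Condition on all sums $D_{i_l}+D_{j_l}$ and all remaining coordinates. The active signs $\chi_{B_l}$ are then independent and fair, and

$$
e=c_0+\sum_{l\text{ active}}c_l\chi_{B_l},\qquad c_l\ge\frac{k}{2N},
$$

with coefficients determined by the conditioning variables. Consequently,

$$
\mathbb E\sum_{l\text{ active}}c_l\ge\frac{vkm}{N}\ge\frac{v}{4J}.
$$

Let $b:=\min\{1,\sqrt{k\bar h}\}$. Define $\mu_\pm$ by keeping the law of the conditioning variables and making the active signs independent with mean $\pm b$. The treated counts are unaffected, so $\bar\mu_\pm=\nu$. Also $h\le m\Psi(b)/N\le b^2/k\le\bar h$. The means of $e$ under $\mu_+$ and $\mu_-$ differ by at least $bv/(2J)$. One of these two mechanisms therefore has $R\ge bv/(4J)$.

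Under $\nu$ itself, symmetry, Khintchine's inequality and Cauchy–Schwarz give

$$
\mathbb E|e|\ge\mathbb E\Big(\frac13\sum_{l\text{ active}}c_l^2\Big)^{1/2}\ge\frac{v}{4J\sqrt{3m}}\ge\frac v{4J}\sqrt{\frac k{3N}}.
$$

Since $k\ge\min\{(1+s)/2,\,N/(2J)\}$, the two lower bounds together prove the claim. $\square$

### Proof of Proposition 1

*(i)* Condition on $|\mathcal A|=m$, and let $\mu_m$ be the conditional law of $\mathbf D$. The function

$$
\nu_m(\mathbf d):=m^{-1}\Pr(\mathbf d\in\mathcal A\mid|\mathcal A|=m)
$$

is an exchangeable probability law, and $\mu_m\le m\nu_m$. Hence $\mathrm{KL}(\mu_m\|\nu_m)\le\log m$. Let $\nu$ be the mixture of the $\nu_m$ over the law of $|\mathcal A|$. Joint convexity of relative entropy and (1) give $Nh\le\mathbb E\log|\mathcal A|$. If $|\mathcal A|\le M$, then $\mu\le M\nu$.

*(ii)* Let $\bar D$ be the treated share and $\eta:=(\ell\zeta)^{2/3}$. Let $S$ be the Kolmogorov distance between the empirical law of the $U_i$ and the uniform law. Since $\|A\mathbf D-\bar D\mathbf 1\|^2\le\zeta^2N$, at most $N\eta$ units have $|F((A\mathbf D)_i)-F(\bar D)|>\eta$. At most $N(2\eta+2S)$ units have $|U_i-F(\bar D)|\le\eta$. Every other unit has $D_i=\mathbf 1\{U_i\le F(\bar D)\}$.

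Thus $\mathbf D$ lies in the union $\mathcal A$ of Hamming balls of radius $N(3\eta+2S)$ around the threshold vectors $(\mathbf 1\{U_i\le c\})_i$, of which there are at most $N+1$. The law of $\mathcal A$ is invariant under relabelings, and

$$
\log|\mathcal A|\le\log(N+1)+NH_b(\min\{\tfrac12,\,3\eta+2S\}).
$$

Massart's (1990) inequality $\Pr(S>t)\le2e^{-2Nt^2}$ gives $2\,\mathbb ES\le3/\sqrt N$. The map $x\mapsto H_b(\min\{1/2,x\})$ is concave and nondecreasing, so part (i) and Jensen's inequality complete the proof. $\square$
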